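\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\Hc}{\dot H^{s_c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Stable NLS blowup at critical regularity]{Stable self-similar blowup for the nonlinear Schr\"odinger equation at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation between the mass-critical and the energy-critical power. We prove that mode stable self-similar blowup persists, up to a time-dependent phase, under nonradial perturbations that are small in the critical Sobolev space, or merely in a critical Strichartz norm. For generic critical data the phase does not converge. The results are unconditional for slightly mass-supercritical powers in dimensions $d\leq 10$.
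\end{abstract}

\maketitle

\section{Introduction}

\noindent The stability of a singularity depends on how perturbations are measured, and scaling singles out the weakest Sobolev topology in which stability can be expected. We study this borderline case for the Cauchy problem
\begin{equation}
\label{eq:nls}
\left\{\begin{array}{l}
i\partial_t u+\Delta u+F(u)=0,\qquad F(u):=|u|^{p-1}u,\\
u(0)=u_0
\end{array}\right.
\end{equation}
on $\R^d$, $d\geq1$. Eq.~\eqref{eq:nls} has the symmetry
\[ u(t,x)\mapsto \lambda^{-a}u(\tfrac{t}{\lambda^2},\tfrac x\lambda),\qquad a:=\tfrac{2}{p-1}, \]
which preserves the norm of $\Hc(\R^d)$ for $s_c:=\frac d2-a$. Throughout we assume $0<s_c<1$. The problem is locally well-posed in $\Hc$ and ill-posed below this regularity \cite{CW90,CCT}.

In this range, generic singularities are believed to be self-similar \cite{SS}. By a \emph{profile} we mean a smooth radial solution of
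\begin{equation}
\label{eq:profile}
\Delta Q-Q+ib(a+y\cdot\nabla)Q+F(Q)=0,
\end{equation}
for some $b>0$, that satisfies
\begin{equation}
\label{eq:Q}
|Q(y)|\simeq\jy^{-a},\qquad |\nabla^jQ(y)|\lesssim\jy^{-a-j},\quad j\in\{1,2\}.
\end{equation}
A profile generates the blowup solutions
\[ u^{T,x_0}(t,x):=\lambda^{-a-\frac ib}Q\big(\tfrac{x-x_0}{\lambda}\big),\qquad \lambda=\lambda(t):=\sqrt{2b(T-t)}. \]
To compare a solution $u$ with $u^{T,x_0}$, we write
\begin{equation}
\label{eq:sim}
u(t,x)=\lambda^{-a-\frac ib}w(\tau,y),\qquad \tau=\tfrac{1}{2b}\log\tfrac{T}{T-t},\qquad y=\tfrac{x-x_0}{\lambda}.
\end{equation}

Li \cite{Li23} proved that a \emph{mode stable} profile (Definition \ref{def:ms} below) is asymptotically stable in $\dot H^\sigma$ for $0<\sigma-s_c\ll1$. In the comments following his stability theorems he lists the critical case $\sigma=s_c$ as open. There are two obstacles. The linearized flow loses its exponential decay, and phase invariance produces a resonance embedded in the essential spectrum.

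In this paper we settle the critical case. In fact, we only require the free evolution of the perturbation to be small in one scale-invariant spacetime norm,
\[ \|v\|_{\mc W}:=\|e^{it\Delta}v\|_{L^q_t(0,\frac1b)L^r},\qquad r:=p+1,\qquad q:=\tfrac{p+1}{1-s_c}. \]
We denote by $\mc W$ the space of tempered distributions for which this norm is finite. By the Strichartz and Sobolev inequalities, $\Hc\hookrightarrow\mc W$. Note that $\|u^{T,x_0}(t)\|_{L^r}^q\simeq (T-t)^{-1}$ is not integrable up to $T$.

\begin{theorem}
\label{thm:main}
Let $Q$ be a mode stable profile. There is a $\delta_0>0$ with the following property. If $\|v\|_{\mc W}<\delta_0$, the solution $u$ of Eq.~\eqref{eq:nls} with $u_0=Q+v$ blows up at a finite time $T$, and
\[ |T-\tfrac1{2b}|+|x_0|+\|\theta'\|_{L^q(\R_+)}+\big\|u-e^{i\theta(\tau)}u^{T,x_0}\big\|_{L^q(0,T)L^r}\lesssim\|v\|_{\mc W} \]
for a unique $x_0\in\R^d$ and a locally absolutely continuous $\theta:[0,\infty)\to\R$ with $\theta(0)=0$. This applies in particular to all small $v\in\Hc$, and to a nonempty open set of data $u_0\in\Hc$.
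\end{theorem}

From now on $Q$ is mode stable, $w$ is defined by Eq.~\eqref{eq:sim} with these $T$ and $x_0$, and $\theta$ is the phase constructed in the proof. The second result controls the critical norm uniformly in time.

\begin{theorem}
\label{thm:crit}
Suppose in addition that $v\in\Hc$. Then $w=e^{i\theta}Q+\zeta+\psi$, where
\[ \|\theta'\|_{L^2(\R_+)}+\sup_{\tau\geq0}\|\psi(\tau)\|_{\Hc}\lesssim\|v\|_{\Hc}, \]
and $\zeta$ is determined by $\theta$ through Eq.~\eqref{eq:zeta}. For $s_c<\sigma\leq\frac d2-\frac dr$, the norm $\|\zeta(\tau)\|_{\dot H^\sigma}$ is bounded by $C_\sigma\|v\|_{\Hc}$ and tends to $0$ as $\tau\to\infty$. The function $\lambda^{-a-i/b}\psi(\tau,\frac{\cdot-x_0}{\lambda})$ converges in $\Hc$ as $t\to T-$.
\end{theorem}

Above the critical regularity the phase can be taken to be constant \cite{Li23}. At the critical regularity this fails. We call $W$ a \emph{limit profile} of $u$ if $w(\tau_n+\cdot)\to W$ in $L^q(0,1)L^r$ along some sequence $\tau_n\to\infty$.

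\begin{theorem}
\label{thm:phase}
Let $\mc A$ be either $\Hc$ or $Q+\Hc$, and set $\mc U:=\{u_0\in\mc A:\|u_0-Q\|_{\mc W}<\delta_0\}$.
\begin{enumerate}
\item For all $u_0$ in a dense $G_\delta$ subset of $\mc U$, every $e^{i\gamma}Q$, $\gamma\in\R$, is a limit profile.
\item If $u_0\in\mc U$ and $u_0-Q\in\dot B^{s_c}_{2,1}$, then $\theta(\tau)$ converges and the limit profile is unique.
\end{enumerate}
\end{theorem}

For $0<s_c\ll1$, profiles were constructed by Bahri, Martel, and Rapha\"el \cite{BMR}. The bounds \eqref{eq:Q} for these profiles are recorded in \cite[Section 2.2]{Li25b}. Li \cite{Li25a,Li25b} proved their mode stability for $d\leq10$, using a coercivity property of the ground state that had been verified with numerical help. We thus obtain the following.

\begin{corollary}
Let $1\leq d\leq10$ and let $s_c>0$ be sufficiently small. Then Theorems \ref{thm:main}, \ref{thm:crit}, and \ref{thm:phase} hold for the profile of \cite{BMR}.
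\end{corollary}

\subsection{Rough solutions and mode stability}
We set $\mu:=\frac d2-\frac dr$ and $q_0:=\frac2\mu$. The assumption $0<s_c<1$ gives
\begin{equation}
\label{eq:exp}
s_c<\mu<1,\qquad \tfrac2q=\mu-s_c=a-\tfrac dr,\qquad \tfrac{p-1}{q}=1-\mu,\qquad 2<q_0<q,\qquad p<q.
\end{equation}
Our solution concept is that of Cazenave and Weissler \cite{CW92} and Kato \cite{Kat94}.

\begin{definition}
A \emph{solution} on $[0,T)$ is a function $u\in L^q_{\mathrm{loc}}([0,T),L^r)$ that satisfies
\[ u(t)=e^{it\Delta}u_0+i\int_0^te^{i(t-s)\Delta}F(u(s))\d s \]
for almost every $t$. It \emph{blows up at $T$} if $\|u\|_{L^q(0,T)L^r}=\infty$.
\end{definition}

Solutions are unique, by the dispersive estimate $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\mu}$, the Hardy--Littlewood--Sobolev inequality, and Eq.~\eqref{eq:exp}. For $u_0\in\Hc$ they are the usual strong solutions, see Lemma \ref{lem:persist}.

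In the variables \eqref{eq:sim}, Eq.~\eqref{eq:nls} becomes
\[ \partial_\tau w=L_0w+iF(w),\qquad L_0:=i\Delta-i-b(a+y\cdot\nabla). \]
The linearization at $Q$ is $L:=L_0+V$, where
\[ V\phi:=iF'(Q)\phi=i\tfrac{p+1}{2}|Q|^{p-1}\phi+i\tfrac{p-1}{2}|Q|^{p-3}Q^2\bar\phi. \]
This operator is only real-linear. For spectral questions we identify $\phi$ with the pair $(\phi,\bar\phi)$ and extend all operators complex-linearly to $\C^2$-valued functions, keeping their names. For $s_c<\sigma\leq\mu$, the operator $L_0$ generates a group on $\dot H^\sigma$ and $V$ is bounded on $\dot H^\sigma$.

\begin{definition}
\label{def:ms}
A profile is \emph{mode stable} if, for some $\sigma\in(s_c,\mu]$, the eigenvalues of $L$ on $\dot H^\sigma$ with nonnegative real part are $0$, $b$, $2b$, with algebraic multiplicities $1$, $d$, $1$.
\end{definition}

In the notation of \cite{Li23} we have $L=i\mc H$, and the essential spectrum of $L$ is the line $\Re z=-b(\sigma-s_c)$. Hence Definition \ref{def:ms} follows from \cite[Assumption 1.2]{Li23}, which is the statement verified in \cite{Li25a,Li25b}.

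\subsection{Related work}
Merle, Rapha\"el, and Szeftel \cite{MRS} found an open set in $H^1$ of data that blow up at the self-similar rate when $0<s_c\ll1$. Exact profiles are due to \cite{BMR} and, for $d=3$ and $p$ equal or close to $3$, to Donninger and Sch\"orkhuber \cite{DS24} and Donninger and Lichtnecker \cite{DL25}. The closest earlier result is Li's theorem \cite{Li23}, which rests on Strichartz estimates for $L$ in $\dot H^\sigma$, $\sigma>s_c$. To our knowledge, no open set of blowup data in $\Hc$ was known.

For wave equations, blowup stability at critical regularity was established by Donninger \cite{Don17}, see also \cite{DR20,DW23}. These works assume a symmetry under which no neutral mode is present. For the mass-critical Schr\"odinger equation, log-log blowup is stable in $H^\sigma$ for $\sigma>0$ \cite{CR09,MMSZ}. Random perturbations of blowup solutions were studied by Bringmann \cite{Bri20} and by Fan and Mendelson \cite{FM20}.

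\subsection{Outline of the proof}
In similarity coordinates the free flow does not decay in $\Hc$. It does decay exponentially as a map from $L^{r'}$ to $L^r$, with an integrable singularity at $\tau=0$. Since $Q\in L^r$, we may regard the whole problem as a Volterra equation in $L^r$, in which the data enter only through their free evolution.

\begin{itemize}
\item We construct the resolvent kernel of the linearized Volterra equation by Laplace inversion and a shift of the contour. Laplace inversion in similarity coordinates is used in \cite{Don17}, and the convolution structure in \cite{Bec11,Li23}. For the scalar Paley--Wiener theory see \cite{GLS}. In $L^r$ the phase resonance is an isolated simple pole, and the contour can be moved \emph{past} the imaginary axis.

\item The residue at this pole defines $\theta'$. The nonlinear terms involve only increments of $\theta$, so $\theta$ need not be bounded. As in center manifold theory \cite{VG}, we run the contraction in an exponentially weighted norm. The growing modes are first suppressed and then removed by the choice of $(T,x_0)$, following \cite{DS12,Don17,Li23}.

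\item The critical norm is recovered afterwards by estimating finite differences in $L^2$. The potential is not small, but high frequencies leave its effective range.

\item A dimension count for radial solutions of $L\phi=0$ shows that incoming waves force the phase. A long, weak incoming wave has small critical norm and yet rotates the solution by a full turn. The mechanism is Adler's phase locking \cite{Adl}.
\end{itemize}

\subsection{Additional remarks}
Theorem \ref{thm:main} also covers perturbations below the scaling regularity. By the Hausdorff--Young inequality, $\|v\|_{\mc W}\lesssim\|\hat v\|_{L^{r'}}$. Moreover, the Gaussian Wiener randomization $v^\omega$ of any $v\in L^2$ satisfies $\|v^\omega\|_{\mc W}<\delta_0$ with probability at least $1-C\exp(-c\|v\|_{L^2}^{-2})$, see \cite{BOP}.

The term $\zeta$ in Theorem \ref{thm:crit} cannot be dropped. Duhamel's formula gives $w(\tau)-Q\in\Hc+L^2$, and this space does not contain $Q$. Hence $w-e^{i\theta}Q\notin\Hc$ whenever $e^{i\theta}\neq1$.

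We prove no new mode stability result. In particular, for the cubic equation in $\R^3$ our theorems are conditional on the mode stability of the profile of \cite{DS24}.

\subsection{Notation}
Implicit constants may depend on $d$, $p$, and $Q$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\jy:=(1+|y|^2)^{1/2}$, and $I_n:=[n,n+1]$. Time norms are taken over $\R_+$ unless an interval is indicated. For an operator family $S$ we put $(S*g)(\tau):=\int_0^\tau S(\tau-s)g(s)\d s$. Finally, $D_hf:=f(\cdot+h)-f$, so that
\begin{equation}
\label{eq:gag}
\|f\|_{\Hc}^2=c\int_{\R^d}\|D_hf\|_2^2\,|h|^{-d-2s_c}\d h.
\end{equation}

\section{The Cauchy problem in similarity coordinates}

\subsection{The free evolution}
We parametrize $(T,x_0)$ by $\alpha=(x_0,\log\lambda_0)\in\R^{d+1}$, where $\lambda_0=\sqrt{2bT}$. We always assume $|\alpha|\leq\frac13$, so that $T<\frac1b$. The map
\[ \Sigma_\alpha f(y):=\lambda_0^{a+\frac ib}f(x_0+\lambda_0y) \]
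is an isometry of $\Hc$. The group generated by $L_0$ is
\begin{equation}
\label{eq:S0}
S_0(\tau)f(y)=e^{-(i+ab)\tau}\big(e^{it(\tau)\Delta}f\big)(e^{-b\tau}y),\qquad t(\tau):=\tfrac{1-e^{-2b\tau}}{2b}.
\end{equation}
Under the transformation \eqref{eq:sim}, Duhamel's formula turns into
\begin{equation}
\label{eq:duh}
w=S_0(\cdot)\Sigma_\alpha u_0+S_0*iF(w).
\end{equation}
Since $\mathrm dt=\lambda^2\mathrm d\tau$ and $q(a-\frac dr)=2$, this transformation is an isometry from $L^q(0,T)L^r$ onto $L^qL^r$.

Set $\kappa:=b(\mu-s_c)$ and $k_\gamma(\tau):=(1+|\tau|^{-\mu})e^{-\gamma|\tau|}$ for $\gamma>0$. The inequalities of Young and Hardy--Littlewood--Sobolev give, for convolution on $\R$,
\begin{equation}
\label{eq:conv}
\|k_\gamma*g\|_{L^{m_2}}\lesssim_\gamma\|g\|_{L^{m_1}}\quad\text{if}\quad 1<m_1\leq m_2<\infty,\quad \tfrac1{m_1}-\tfrac1{m_2}\leq1-\mu.
\end{equation}
The following bounds are known, cf.~\cite[Section 2]{Li23}.

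\begin{lemma}
\label{lem:free}
For $\tau\neq0$ we have
\begin{gather*}
\|S_0(\tau)f\|_{\dot H^\sigma}=e^{-b(\sigma-s_c)\tau}\|f\|_{\dot H^\sigma},\\
\|S_0(\tau)f\|_r\lesssim e^{-\kappa\tau}\|f\|_{\dot H^\mu},\qquad \|S_0(\tau)f\|_r\lesssim k_\kappa(\tau)\|f\|_{r'}.
\end{gather*}
The group $\tilde S(\tau):=e^{-bs_c\tau}S_0(\tau)$ is unitary on $L^2$. For $m\in\{2,q_0\}$, the function $\Psi=\tilde S(\cdot)\Psi_0+\tilde S*G$ satisfies
\begin{equation}
\label{eq:str}
\|\Psi\|_{L^\infty L^2}+\|\Psi\|_{L^2L^r}+\|\Psi\|_{L^{q_0}L^r}\lesssim\|\Psi_0\|_2+\|G\|_{L^{m'}L^{r'}}.
\end{equation}
\end{lemma}

\begin{proof}
The identity is a consequence of Eq.~\eqref{eq:S0}, and the first bound follows from $\dot H^\mu\hookrightarrow L^r$. The dispersive estimate gives $\|S_0(\tau)f\|_r\lesssim e^{-\kappa\tau}|t(\tau)|^{-\mu}\|f\|_{r'}$. This implies the second bound, for negative $\tau$ because $\kappa<b\mu$. By duality, $\tilde S(\tau)$ obeys the same bound for both signs of $\tau$. Eq.~\eqref{eq:conv} and the $TT^*$ argument now yield Eq.~\eqref{eq:str}.
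\end{proof}

\begin{lemma}
\label{lem:cont}
The map $(\alpha,v)\mapsto S_0(\cdot)\Sigma_\alpha v\in L^qL^r$ is continuous for $v\in\mc W$, and $\|S_0(\cdot)\Sigma_\alpha v\|_{L^qL^r}\leq\|v\|_{\mc W}$.
\end{lemma}

\begin{proof}
The function $S_0(\cdot)\Sigma_\alpha v$ is $e^{it\Delta}v$ written in the variables \eqref{eq:sim}. This change of variables defines operators $L^q(0,\frac1b)L^r\to L^qL^r$ of norm at most one. On continuous, compactly supported functions they depend continuously on $\alpha$, by dominated convergence. By density they are strongly continuous in $\alpha$.
\end{proof}

\begin{lemma}
\label{lem:persist}
A solution on $[0,T)$ with $u_0\in\Hc$ belongs to $C([0,T),\Hc)$.
\end{lemma}

\begin{proof}
We have $D_hu\in L^{q_0}_{\mathrm{loc}}L^r$ and $\|D_hF(u)\|_{r'}\lesssim\|u\|_r^{p-1}\|D_hu\|_r$. Moreover, $\frac1{q_0'}=\frac1{q_0}+\frac{p-1}q$. Split $[0,t_1]\subset[0,T)$ into finitely many intervals on which $\|u\|_{L^qL^r}$ is small. The Strichartz estimates give $\|D_hu\|_{C([0,t_1],L^2)}\leq C\|D_hu_0\|_2$, with $C$ independent of $h$. The claim follows from Eq.~\eqref{eq:gag} and dominated convergence.
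\end{proof}

\subsection{The symmetry modes}
Differentiation of the family $e^{i\gamma}u^{T,x_0}$ with respect to its parameters produces solutions of $L\phi_j=z_j\phi_j$, namely
\[ \phi_0:=iQ,\qquad \phi_j:=\partial_jQ\quad(1\leq j\leq d),\qquad \phi_{d+1}:=(a+\tfrac ib+y\cdot\nabla)Q, \]
with $z_0=0$, $z_1=\dots=z_d=b$, and $z_{d+1}=2b$. They are linearly independent. For $\Re z>-\kappa$ we define
\[ K(\tau):=S_0(\tau)V,\qquad R_0(z):=\int_0^\infty e^{-z\tau}S_0(\tau)\d\tau,\qquad A(z):=R_0(z)V. \]
The coefficients of $V$ are $O(\jy^{-2})$. Since $\mu<1$, we have $\jy^{-1}\in L^{d/\mu}$, so multiplication by $\jy^{-1}$ maps $L^r$ to $L^2$ and $L^2$ to $L^{r'}$. Consequently, $\|K(\tau)\|_{L^r\to L^r}\lesssim k_\kappa(\tau)$, and $A$ is analytic with values in the bounded operators on $L^r$.

\begin{lemma}
\label{lem:modes}
We have $Q\in\dot H^\sigma$ for $s_c<\sigma\leq\mu$, and $\phi_j\in H^1$ for $j\geq1$. For all $j$,
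\begin{equation}
\label{eq:modes}
e^{z_j\tau}\phi_j=S_0(\tau)\phi_j+\big(K*e^{z_j\cdot}\phi_j\big)(\tau),\qquad \phi_j=A(z_j)\phi_j.
\end{equation}
Furthermore, $\Sigma_\alpha Q-Q=\sum_{j=1}^{d+1}\alpha_j\phi_j+o(|\alpha|)$ in $H^1$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:Q} and interpolation between $L^2$ and $\dot H^1$, a smooth localization of $Q$ to $|y|\simeq M\geq 1$ has $\dot H^\sigma$ norm $O(M^{s_c-\sigma})$. Summation over dyadic $M$ gives the first claim. Eq.~\eqref{eq:profile} shows $b\phi_{d+1}=i(\Delta Q+F(Q))$. Thus $|\phi_j|+|\nabla\phi_j|\lesssim\jy^{-a-1}\in L^2$ for $j\geq1$.

Next, $\partial_s[e^{-z_js}S_0(s)\phi_j]=-e^{-z_js}K(s)\phi_j$ in the sense of distributions. Integration over $[0,\tau]$ and over $[0,\infty)$ gives Eq.~\eqref{eq:modes}. Finally, the partial derivatives of $\alpha\mapsto\Sigma_\alpha Q$ are $\Sigma_\alpha\phi_j$, $1\leq j\leq d$, and $\Sigma_\alpha(\phi_{d+1}-x_0\cdot\nabla Q)$. These are continuous with values in $H^1$.
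\end{proof}

\section{Construction of the resolvent kernel}

\noindent In this section we solve the linear equation
\begin{equation}
\label{eq:volt}
\phi=g+K*\phi
\end{equation}
for a given $L^r$-valued function $g$. This requires the inversion of $I-A(z)$.

\subsection{Preliminaries}

\begin{lemma}
\label{lem:compact}
For $\Re z\geq-\frac\kappa2$, the operator $A(z)^2$ is compact on $L^r$, and $\|A(z)^2\|\lesssim\langle z\rangle^{-\epsilon}$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
It suffices to prove both claims for $VR_0(z)V:L^r\to L^{r'}$. For $M\geq1$ let $V_M:=1_{\{|y|\leq M\}}V$. H\"older's inequality gives $\|V-V_M\|_{L^r\to L^{r'}}\lesssim M^{2\mu-2}$, and $\int_0^{1/M}k_\kappa\lesssim M^{\mu-1}$. Hence
\[ VR_0(z)V=\int_{1/M}^\infty e^{-z\tau}V_MS_0(\tau)V_M\d\tau+O(M^{\mu-1}) \]
in operator norm. The integral kernel of $S_0(\tau)$ is
\begin{equation}
\label{eq:kernel}
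e^{-(i+ab)\tau}(4\pi it(\tau))^{-\frac d2}\exp\Big(\frac{i|e^{-b\tau}y-y'|^2}{4t(\tau)}\Big),
\end{equation}
and its complex conjugate in the second component. For $|y|,|y'|\leq M$ and $\tau\geq\frac1M$, this kernel and its $\tau$-derivative are $O(M^Ce^{-ab\tau})$, and $ab>\kappa$. Thus the main term has a bounded kernel with compact support and is therefore compact. An integration by parts in $\tau$ shows that its norm is $O(M^{C'}\langle z\rangle^{-1})$. We let $M\to\infty$ to obtain compactness, and we take $M$ to be a small power of $\langle z\rangle$ to obtain the decay.
\end{proof}

Mode stability is a statement about $\dot H^\sigma$. The next lemma transfers it to $L^r$.

\begin{lemma}
\label{lem:smooth}
If $\Re z\geq0$ and $s_c<\sigma\leq\mu$, then $A(z)$ maps $L^r$ to $\dot H^\sigma$.
\end{lemma}

\begin{proof}
Since $\|\jy V\phi\|_2\lesssim\|\phi\|_r$, it is enough to show $\|R_0(z)g\|_{\dot H^\sigma}\lesssim_z\|\jy g\|_2$ for Schwartz functions $g$. We treat the first component, the second being analogous. Put $g_1:=i(1-\Delta)^{-1}g$ and $\Lambda:=a+y\cdot\nabla$. Then $L_0g_1=g-b\Lambda g_1$, and hence
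\[ R_0(z)g=R_0(z)(z+b\Lambda)g_1-g_1. \]
By Plancherel's theorem, $\|g_1\|_{H^1}+\|\Lambda g_1\|_{H^1}\lesssim\|\jy g\|_2$. By Lemma \ref{lem:free}, $R_0(z)$ is bounded on $\dot H^\sigma$.
\end{proof}

\subsection{The poles}

\begin{lemma}
\label{lem:poles}
There exist $\eta_0\in(0,\frac\kappa4)$ and bounded linear functionals $\ell_j$ on $L^r$ such that
\[ (I-A(z))^{-1}-\sum_{j=0}^{d+1}\frac{\phi_j\ell_j}{z-z_j} \]
is analytic in a neighborhood of $\{\Re z\geq-\eta_0\}$ and bounded on this half-plane. The $\ell_j$ are real on pairs of the form $(\phi,\bar\phi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compact} and the analytic Fredholm theorem, $(I-A)^{-1}=(I+A)(I-A^2)^{-1}$ is meromorphic on $\{\Re z>-\frac\kappa2\}$ and bounded for large $|z|$. We choose $\eta_0$ so that there is no pole with $-\eta_0\leq\Re z<0$.

Let $z_*$ be a pole with $\Re z_*\geq0$, of order $n$, and let $B_k$ be the Laurent coefficient of $(z-z_*)^{-k}$. Let $\phi=B_nf\neq0$. Then $\phi=R_0(z_*)V\phi$, so Lemma \ref{lem:smooth} gives $\phi\in\dot H^\sigma$, with $\sigma$ from Definition \ref{def:ms}. On this space $R_0(z_*)$ is the resolvent of $L_0$, and we conclude $L\phi=z_*\phi$. By mode stability, $\phi$ is a linear combination of those $\phi_j$ for which $z_j=z_*$.

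Suppose $n\geq2$, and put $\tilde\phi:=B_{n-1}f$. The next order of the Laurent expansion gives
\[ (I-A(z_*))\tilde\phi=A'(z_*)\phi=-R_0(z_*)^2V\phi=-R_0(z_*)\phi. \]
As before, $\tilde\phi\in\dot H^\sigma$, and now $(L-z_*)\tilde\phi=\phi$. This is impossible, because the eigenfunctions $\phi_j$ exhaust the algebraic multiplicities. Hence all poles are simple and the residues have the stated form. Finally, for real $z$ the operator $A(z)$ preserves pairs $(\phi,\bar\phi)$. So do the residues, which gives the last claim.
\end{proof}

\subsection{Laplace inversion}

\begin{lemma}
\label{lem:R}
For $g\in L^1_{\mathrm{loc}}([0,\infty),L^r)$, the unique solution of Eq.~\eqref{eq:volt} in this space is $\phi=g+R*g$, where
\[ R(\tau)=\sum_{j=0}^{d+1}e^{z_j\tau}\phi_j\ell_j+\tilde R(\tau),\qquad \|\tilde R(\tau)\|_{L^r\to L^r}\lesssim k_{\eta_0}(\tau). \]
\end{lemma}

\begin{proof}
Take $\gamma>2b$ so large that $\int_0^\infty e^{-\gamma\tau}\|K(\tau)\|\d\tau<1$. The Neumann series gives existence and uniqueness, with $R=\sum_{n\geq1}K^{*n}$. Each convolution power satisfies $\|K^{*n}(\tau)\|\lesssim_nk_{\kappa/2}(\tau)$. By Lemma \ref{lem:compact} we can fix $N$ such that $\|A(z)^N\|\lesssim\langle z\rangle^{-2}$. The uniqueness of the Laplace transform yields
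\[ \sum_{n\geq N}K^{*n}(\tau)=\frac{1}{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{z\tau}A(z)^N(I-A(z))^{-1}\d z \]
for almost every $\tau>0$, and the integral converges absolutely. The functions $A^N(I-A)^{-1}$ and $(I-A)^{-1}$ differ by an analytic function, so they have the same residues. We shift the contour to $\Re z=-\eta_0$ and apply Lemma \ref{lem:poles}.
\end{proof}

\subsection{Strichartz estimates}
Fix $\eta:=\frac12\min\{\eta_0,bs_c\}$. By a \emph{weight} we mean either $\rho\equiv1$ or one of the functions $\rho_n(\tau):=e^{-\eta|\tau-n|}$, $n\in\N_0$. Every weight satisfies $\rho(\tau)\leq e^{\eta|\tau-s|}\rho(s)$. For $m\in\{q_0,q\}$ we write $\|g\|_{m,\rho}:=\|\rho g\|_{L^mL^r}$. For $g\in L^qL^r$ we define
\begin{align*}
\mc Gg(\tau)&:=g(\tau)+(\tilde R*g)(\tau)-\sum_{j=1}^{d+1}\phi_j\int_\tau^\infty e^{z_j(\tau-s)}\ell_j(g(s))\d s,\\
c_j(g)&:=\int_0^\infty e^{-z_js}\ell_j(g(s))\d s,\qquad 1\leq j\leq d+1.
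\end{align*}

\begin{proposition}
\label{prop:lin}
For $g\in L^qL^r$, the solution of Eq.~\eqref{eq:volt} is
\begin{equation}
\label{eq:rep}
\phi(\tau)=\mc Gg(\tau)+\phi_0\int_0^\tau\ell_0(g(s))\d s+\sum_{j=1}^{d+1}c_j(g)e^{z_j\tau}\phi_j.
\end{equation}
For $m\in\{q_0,q\}$, and uniformly in the weight, we have
\[ \|\mc Gg\|_{m,\rho}+\|\rho\,\ell_0(g)\|_{L^m}\lesssim\|g\|_{m,\rho},\qquad |c_j(g)|\lesssim\|g\|_{q,\rho_0}. \]
Moreover, $c_j(S_0(\cdot)\phi_k)=\delta_{jk}$ for $1\leq j,k\leq d+1$.
\end{proposition}

\begin{proof}
Eq.~\eqref{eq:rep} is a rearrangement of Lemma \ref{lem:R}. The kernel of $\mc G-I$ is bounded by $Ck_{\eta_0}(\tau-s)$, since $z_j\geq b>\eta_0$ for $j\geq1$. Thus the estimates follow from Eq.~\eqref{eq:conv} and H\"older's inequality.

For $g=S_0(\cdot)\phi_k$ we have $\|g(\tau)\|_r\lesssim e^{-\kappa\tau}$, so the first two terms in Eq.~\eqref{eq:rep} are bounded. By Eq.~\eqref{eq:modes}, the solution is $e^{z_k\tau}\phi_k$. Hence $\sum_{j\geq1}(c_j(g)-\delta_{jk})e^{z_j\tau}\phi_j$ is bounded, and it must vanish.
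\end{proof}

\section{The nonlinear problem}

\subsection{Modulation of the phase}
We look for a solution of Eq.~\eqref{eq:duh} of the form
\[ w=e^{i\theta}(Q+\ve),\qquad \theta(0)=0, \]
and we extend $\ve$ and $\theta$ by zero to $\tau<0$. Eq.~\eqref{eq:modes} with $j=0$ gives $S_0(\tau)Q=\int_\tau^\infty S_0(s)iF(Q)\d s$. Therefore Eq.~\eqref{eq:duh} is equivalent to
\[ Q+\ve(\tau)=e^{-i\theta(\tau)}f(\tau)+\int_0^\infty S_0(s)\big[ie^{i\Theta}F(Q+\ve(\tau-s))\big]\d s, \]
where
\[ f(\tau):=S_0(\tau)(\Sigma_\alpha u_0-Q),\qquad \Theta=\Theta(\tau,s):=\theta(\tau-s)-\theta(\tau). \]
Our unknown is $\Phi:=(\ve,\theta')$. We isolate the part of the integrand that is nonlinear in $(\Theta,\ve)$ by setting
\begin{align*}
\mc R(\Theta,\ve)&:=ie^{i\Theta}F(Q+\ve)-iF(Q)-V(\ve+\Theta\phi_0),\\
\mc N(\Phi)(\tau)&:=\int_0^\infty S_0(s)\mc R\big(\Theta(\tau,s),\ve(\tau-s)\big)\d s.
\end{align*}
Since $A(0)\phi_0=\phi_0$, we have $\int_0^\infty\Theta(\tau,s)K(s)\phi_0\d s=(K*\theta\phi_0)(\tau)-\theta(\tau)\phi_0$. Consequently, Eq.~\eqref{eq:duh} is equivalent to
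\begin{equation}
\label{eq:mod}
\ve+\theta\phi_0=g+K*(\ve+\theta\phi_0),\qquad g:=e^{-i\theta}f+\mc N(\Phi).
\end{equation}

Put $|\Phi|(\tau):=\|\ve(\tau)\|_r+|\theta'(\tau)|$ and $\|\Phi\|_{m,\rho}:=\|\rho|\Phi|\|_{L^m}$. Let $\mc X_\delta$ be the set of all $\Phi$ with $\|\Phi\|_{q,1}\leq\delta$, and let $\nu:=\min\{1,p-1\}$.

\begin{lemma}
\label{lem:N}
We have $\mc N(0)=0$. For $\delta\leq1$, $\Phi_1,\Phi_2\in\mc X_\delta$, $m\in\{q_0,q\}$, and every weight,
\[ \|\mc N(\Phi_1)-\mc N(\Phi_2)\|_{m,\rho}\lesssim\delta^\nu\|\Phi_1-\Phi_2\|_{m,\rho}. \]
\end{lemma}

\begin{proof}
Since $V\phi_0=-F(Q)$, we have
\[ \partial_\Theta\mc R=F(Q)-e^{i\Theta}F(Q+\ve),\qquad \partial_\ve\mc R=i\big[e^{i\Theta}F'(Q+\ve)-F'(Q)\big]. \]
Moreover, $|F'(Q+\ve)-F'(Q)|\lesssim|Q|^{p-1-\nu}|\ve|^\nu+|\ve|^{p-1}$ and $|\Theta_j(\tau,s)|\leq\delta(1+s)$. Let $H:=\|\ve_1\|_r+\|\ve_2\|_r$. By H\"older's inequality in space,
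\begin{align*}
\|\mc R(\Theta_1,\ve_1)-\mc R(\Theta_2,\ve_2)\|_{r'}&\lesssim\big[\delta(1+s)+H+H^p\big]|\Theta_1-\Theta_2|\\
&\quad+\big[\delta(1+s)+H^\nu+H^{p-1}\big]\|\ve_1-\ve_2\|_r,
\end{align*}
where $H$ and $\ve_j$ are evaluated at $\tau-s$.

Let $Z:=\rho|\Phi_1-\Phi_2|$ and let $\mc M$ be the Hardy--Littlewood maximal operator. Then
\[ \rho(\tau)|\Theta_1-\Theta_2|\leq e^{\eta s}\int_{\tau-s}^\tau Z\lesssim se^{\eta s}\mc MZ(\tau). \]
The function $sk_\kappa(s)e^{\eta s}$ is bounded and decays exponentially. As $\|H\|_{L^q}\leq2\delta$ and $p<q$, H\"older's inequality in $s$ gives
\[ \rho\,\|\mc N(\Phi_1)-\mc N(\Phi_2)\|_r\lesssim\delta\,\mc MZ+k_{\kappa/2}*\big[(\delta+H^\nu+H^{p-1})Z\big]. \]
For $\beta\in\{\nu,p-1\}$, the product $H^\beta Z$ is bounded by $C\delta^\beta\|Z\|_{L^m}$ in $L^{m_1}$, where $\frac1{m_1}=\frac1m+\frac\beta q$. By Eq.~\eqref{eq:exp}, $\frac\beta q\leq1-\mu$ and $m_1>1$. Eq.~\eqref{eq:conv} and the maximal inequality finish the proof.
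\end{proof}

\subsection{The modified equation}
For a given $f\in L^qL^r$ we first discard the growing terms in Eq.~\eqref{eq:rep} and solve
\begin{equation}
\label{eq:fix}
\ve=\mc Gg,\qquad \theta'=\ell_0(g),\qquad g=e^{-i\theta}f+\mc N(\Phi).
\end{equation}

\begin{proposition}
\label{prop:fix}
There are $\delta,C_0>0$ such that Eq.~\eqref{eq:fix} has a unique solution $\Phi\in\mc X_\delta$ whenever $\|f\|_{q,1}\leq\frac{\delta}{C_0}$. The maps $f\mapsto\Phi$ and $f\mapsto g$ are Lipschitz from $\|\cdot\|_{q,1}$ to $\|\cdot\|_{q,\rho_0}$. Furthermore,
\begin{equation}
\label{eq:apriori}
\|\Phi\|_{m,\rho}\lesssim\|f\|_{m,\rho},\qquad \|\mc N(\Phi)\|_{m,\rho}\lesssim\|f\|_{q,1}^\nu\|f\|_{m,\rho}
\end{equation}
for $(m,\rho)=(q,1)$, and for $m\in\{q_0,q\}$ and $\rho=\rho_n$, uniformly in $n$.
\end{proposition}

\begin{proof}
By Fatou's lemma, $\mc X_\delta$ is complete with respect to $\|\cdot\|_{q,\rho_0}$. By Proposition \ref{prop:lin} and Lemma \ref{lem:N}, the map $\Phi\mapsto(\mc Gg,\ell_0(g))$ sends $\mc X_\delta$ to itself if $C_0$ is large and $\delta$ is small. For two elements of $\mc X_\delta$ we have
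\[ \rho_0(\tau)|\theta_1(\tau)-\theta_2(\tau)|\leq\int_0^\tau e^{-\eta(\tau-s)}\rho_0(s)|\theta_1'(s)-\theta_2'(s)|\d s\lesssim\|\Phi_1-\Phi_2\|_{q,\rho_0}. \]
Hence, for two admissible functions $f_1$ and $f_2$,
\[ \|g_1-g_2\|_{q,\rho_0}\lesssim\|f_1-f_2\|_{q,1}+\delta^\nu\|\Phi_1-\Phi_2\|_{q,\rho_0}. \]
This gives the contraction property and the Lipschitz dependence.

For the listed pairs $(m,\rho)$, the norm $\|\Phi\|_{m,\rho}$ is finite by H\"older's inequality. It satisfies $\|\Phi\|_{m,\rho}\lesssim\|f\|_{m,\rho}+\delta^\nu\|\Phi\|_{m,\rho}$, and the last term can be absorbed. The second bound in Eq.~\eqref{eq:apriori} follows from Lemma \ref{lem:N} with $\delta$ replaced by $\|\Phi\|_{q,1}$.
\end{proof}

\subsection{Variation of the blowup point}
Let $g$ be obtained from Proposition \ref{prop:fix} with $f=S_0(\cdot)(\Sigma_\alpha(Q+v)-Q)$, and define
\[ c(\alpha,v):=(c_1(g),\dots,c_{d+1}(g))\in\R^{d+1}. \]
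If $c(\alpha,v)=0$, then Eq.~\eqref{eq:rep} shows that $\Phi$ solves Eq.~\eqref{eq:mod}. In Section \ref{sec:drift} the perturbation will depend on $\alpha$, so we allow for this here.

\begin{lemma}
\label{lem:brouwer}
There are $\alpha_*,\delta_0>0$ such that $c$ is defined and continuous for $|\alpha|\leq\alpha_*$ and $\|v\|_{\mc W}<\delta_0$, and every zero satisfies $|\alpha|+\|f\|_{q,1}\lesssim\|v\|_{\mc W}$. If $\alpha\mapsto v_\alpha\in\mc W$ is continuous on $\{|\alpha|\leq\alpha_*\}$ and $\|v_\alpha\|_{\mc W}<\delta_0$, then $c(\alpha,v_\alpha)=0$ for some $\alpha$ in this ball.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:free}, \ref{lem:cont}, and \ref{lem:modes}, the function $f\in L^qL^r$ depends continuously on $(\alpha,v)$, and
\[ f=\sum_{k=1}^{d+1}\alpha_kS_0(\cdot)\phi_k+o(|\alpha|)+O(\|v\|_{\mc W}) \]
in $L^qL^r$. Thus $c$ is defined and continuous for small $\alpha$ and $v$. Since $|\theta(\tau)|\lesssim(1+\tau)\|f\|_{q,1}$, Eq.~\eqref{eq:apriori} yields
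\[ |c_j(g)-c_j(f)|\leq\big|c_j\big((e^{-i\theta}-1)f\big)\big|+|c_j(\mc N(\Phi))|\lesssim\|f\|_{q,1}^{1+\nu}. \]
Together with $c_j(S_0(\cdot)\phi_k)=\delta_{jk}$, this gives
\[ |c(\alpha,v)-\alpha|\leq\tfrac12|\alpha|+C\|v\|_{\mc W} \]
if $\alpha_*$ and $\delta_0$ are small. The bound on the zeros follows. If in addition $2C\delta_0\leq\alpha_*$, then $\alpha\mapsto\alpha-c(\alpha,v_\alpha)$ maps the closed ball to itself, and Brouwer's theorem applies.
\end{proof}

In the sequel we decrease $\delta_0$ finitely many times, by amounts that depend only on $Q$.

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
We apply Lemma \ref{lem:brouwer} with $v_\alpha=v$. At a zero $\alpha$, the function $w=e^{i\theta}(Q+\ve)$ solves Eq.~\eqref{eq:duh}, and $|\alpha|+\|\Phi\|_{q,1}\lesssim\|v\|_{\mc W}$. Undoing the transformation \eqref{eq:sim}, we obtain a solution on $[0,T)$ with the asserted bound. It blows up at $T$ because $w\notin L^qL^r$.

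By the uniqueness of solutions, $T$ is determined by $u_0$. If $\tilde x_0\neq x_0$, then
\[ \liminf_{\tau\to\infty}\ \inf_{\gamma\in\R}\big\|Q-e^{i\gamma}Q\big(\cdot+\tfrac{x_0-\tilde x_0}{\lambda}\big)\big\|_r>0, \]
so the bound cannot hold for both points. Thus $x_0$ is unique as well.

Finally, let $\chi$ be a smooth cut-off that equals $1$ near the origin. The proof of Lemma \ref{lem:modes} gives $\|Q-\chi(\cdot/M)Q\|_{\mc W}\lesssim\|Q-\chi(\cdot/M)Q\|_{\dot H^\mu}\lesssim M^{s_c-\mu}$. Hence the open set $\{u_0\in\Hc:\|u_0-Q\|_{\mc W}<\delta_0\}$ is not empty. \qed

\medskip
We record a consequence for later use. The argument shows that $c(\cdot,v)$ has exactly one zero $\alpha(v)$. By compactness and the continuity of $c$, this zero depends continuously on $v$. By Proposition \ref{prop:fix}, so does $\theta(\tau)$ for each fixed $\tau$.

\section{Bounds in the critical norm}

\noindent In this section we assume $v\in\Hc$ and set $\psi_0:=\Sigma_\alpha u_0-Q$, so that $f=S_0(\cdot)\psi_0$. By Lemma \ref{lem:modes} and $|\alpha|\lesssim\|v\|_{\mc W}$, we have $\|\psi_0\|_{\Hc}\lesssim\|v\|_{\Hc}$.

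\subsection{Summability in time}

\begin{lemma}
\label{lem:sum}
We have $\sum_{n\geq0}\||\Phi|\|_{L^{q_0}(I_n)}^2\lesssim\|v\|_{\Hc}^2$. If $v\in\dot B^{s_c}_{2,1}$, then $\theta'\in L^1(\R_+)$.
\end{lemma}

\begin{proof}
Let $\Pi_j$, $j\in\Z$, be the Fourier projection to $\{e^{bj}\leq|\xi|<e^{b(j+1)}\}$, and put $\beta_j:=\|\Pi_j\psi_0\|_{\Hc}$. By Lemma \ref{lem:free},
\begin{align*}
\|S_0(\cdot)\Pi_j\psi_0\|_{L^{q_0}(I_n)L^r}&\lesssim\min\big\{\|S_0(n)\Pi_j\psi_0\|_2,\|S_0(n)\Pi_j\psi_0\|_{\dot H^\mu}\big\}\\
&\lesssim\min\big\{e^{bs_c(n-j)},e^{-\kappa(n-j)}\big\}\beta_j.
\end{align*}
Since $\eta<\min\{bs_c,\kappa\}$, Eq.~\eqref{eq:apriori} gives
\[ \||\Phi|\|_{L^{q_0}(I_n)}\lesssim\|f\|_{q_0,\rho_n}\lesssim\sum_{j\in\Z}e^{-\eta|n-j|}\beta_j. \]
Both claims follow from Young's inequality for sequences. For the second one we also use $\Sigma_\alpha Q-Q\in H^1\subset\dot B^{s_c}_{2,1}$.
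\end{proof}

\subsection{Decomposition}
We define
\begin{equation}
\label{eq:zeta}
\zeta(\tau):=-i\int_0^\tau\theta'(s)e^{i\theta(s)}S_0(\tau-s)Q\d s,\qquad \psi:=e^{i\theta}\ve-\zeta.
\end{equation}
Differentiation of $S_0(\tau-s)e^{i\theta(s)}Q$ with respect to $s$ shows
\[ e^{i\theta}Q+\zeta=S_0(\cdot)Q+S_0*ie^{i\theta}F(Q). \]
We subtract this from Eq.~\eqref{eq:duh} and find
\begin{equation}
\label{eq:psi}
\psi=S_0(\cdot)\psi_0+S_0*G,\qquad G:=ie^{i\theta}\big[F(Q+\ve)-F(Q)\big].
\end{equation}
Lemma \ref{lem:sum} and $q_0>2$ give $\|\theta'\|_{L^2}\lesssim\|v\|_{\Hc}$. Moreover,
\[ \|\zeta(\tau)\|_{\dot H^\sigma}+\|\nabla\zeta(\tau)\|_{\dot H^\sigma}\lesssim_\sigma\int_0^\tau e^{-b(\sigma-s_c)(\tau-s)}|\theta'(s)|\d s,\qquad s_c<\sigma\leq\mu. \]
This proves the assertions of Theorem \ref{thm:crit} on $\theta$ and $\zeta$. With $\sigma=\mu$, it also shows that $H:=\|\ve\|_r+\|\zeta\|_r+\|\nabla\zeta\|_r$ and $H_n:=\|H\|_{L^{q_0}(I_n)}$ satisfy
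\begin{equation}
\label{eq:H}
\|H\|_{L^q}\lesssim\delta_0,\qquad \sum_{n\geq0}H_n^2\lesssim\|v\|_{\Hc}^2.
\end{equation}

For $h\in\R^d$ we set
\[ \Psi(\tau):=e^{-bs_c\tau}D_{he^{b\tau}}\psi(\tau),\qquad B(h):=\sum_{n\geq0}e^{-bs_cn}\min\{1,|h|e^{bn}\}H_n. \]

\begin{lemma}
\label{lem:diff}
We have $\Psi=\tilde S(\cdot)D_h\psi_0+\tilde S*(G_1+G_2)$, where $|G_1|\lesssim\jy^{-2}|\Psi|$ and
\[ \|G_2\|_{L^{q_0'}(J)L^{r'}}\lesssim\delta_0^{p-1}\|\Psi\|_{L^{q_0}(J)L^r}+B(h) \]
for every interval $J\subset\R_+$. The constants do not depend on $h$ or $J$.
\end{lemma}

\begin{proof}
Write $h':=he^{b\tau}$. By Eq.~\eqref{eq:S0}, $D_{h'}S_0(\tau-s)=S_0(\tau-s)D_{he^{bs}}$. Thus Eq.~\eqref{eq:psi} gives the stated equation with source $e^{-bs_c\tau}D_{h'}G$. If $|h'|\geq1$, we simply use $\|D_{h'}G\|_{r'}\lesssim H+H^p$.

Let $|h'|<1$, and indicate translation by $h'$ with a subscript $+$. Then
\begin{align*}
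|D_{h'}G|&\leq|F(Q_++\ve_+)-F(Q_++\ve)|\\
&\quad+|F(Q_++\ve)-F(Q_+)-F(Q+\ve)+F(Q)|.
\end{align*}
The first term is bounded by $C(\jy^{-2}+|\ve|^{p-1}+|\ve_+|^{p-1})(|D_{h'}\psi|+|D_{h'}\zeta|)$, and $\|D_{h'}\zeta\|_r\leq|h'|H$. For the second term we use the elementary bound
\[ |\xi|\,|F'(\xi+\ve)-F'(\xi)|\lesssim|\xi|^{p-1}|\ve|+|\ve|^p,\qquad \xi\in\C, \]
which is checked separately for $|\ve|\leq\frac12|\xi|$ and $|\ve|>\frac12|\xi|$. Since $|\nabla Q|\lesssim|Q|$ by Eq.~\eqref{eq:Q}, the second term is at most $C|h'|(\jy^{-2}|\ve|+|\ve|^p)$.

In both cases the source splits as $G_1+G_2$, with $|G_1|\lesssim\jy^{-2}|\Psi|$ and
\[ \|G_2\|_{r'}\lesssim H^{p-1}\|\Psi\|_r+e^{-bs_c\tau}\min\{1,|h'|\}(H+H^p). \]
It remains to apply H\"older's inequality, with $\frac1{q_0'}=\frac1{q_0}+\frac{p-1}q$, and Eq.~\eqref{eq:H}.
\end{proof}

The term $G_1$ is not small. To absorb it we use a smooth Fourier cut-off $P_{\leq M}$ to frequencies $|\xi|\lesssim M$, and $P_{>M}:=I-P_{\leq M}$.

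\begin{lemma}
\label{lem:high}
As $M\to\infty$,
\[ \epsilon_M:=\int_0^\infty\big\|\jy^{-1}P_{>M}\tilde S(s)\jy^{-1}\big\|_{L^2\to L^2}\d s\to0. \]
\end{lemma}

\begin{proof}
The integrand is bounded by $Ck_\kappa(s)$ uniformly in $M$, so it suffices to prove convergence for fixed $s>0$. By approximation in $L^{d/\mu}$, we may replace both factors $\jy^{-1}$ by a bounded, compactly supported function $\chi$. Eq.~\eqref{eq:kernel} gives $|\nabla\tilde S(s)\chi g|\lesssim_{s,\chi}\jy\|g\|_2$. Hence $|P_{>M}\tilde S(s)\chi g|\lesssim_{s,\chi}M^{-1}\jy\|g\|_2$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
On a bounded interval $J=[0,\tau_1]$, let
\[ X:=\|\Psi\|_{L^{q_0}(J)L^r},\qquad Y:=\|\jy^{-1}\Psi\|_{L^2(J)L^2},\qquad X_0:=\|D_h\psi_0\|_2+B(h). \]
These quantities are finite because $\|\psi\|_r\leq H$. Since $\|G_1\|_{L^2(J)L^{r'}}\lesssim Y$, Eq.~\eqref{eq:str} and Lemma \ref{lem:diff} give
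\begin{equation}
\label{eq:X}
\|\Psi\|_{L^\infty(J)L^2}+X\lesssim X_0+Y+\delta_0^{p-1}X.
\end{equation}
To estimate $Y$ we split $\Psi$ in frequency. For $M\geq1$, Bernstein's inequality gives
\[ \|P_{\leq M}D_{h'}\psi\|_r\lesssim M\min\{1,|h'|\}H, \]
so the low frequencies contribute at most $CMB(h)$. For the high frequencies we use the equation in Lemma \ref{lem:diff}. We apply Lemma \ref{lem:high} to the term with $G_1$, and Eq.~\eqref{eq:str} to the other two terms. The result is
\[ Y\lesssim MX_0+\epsilon_MY+\delta_0^{p-1}X, \]
with a constant independent of $M$. We fix $M$ large and then take $\delta_0$ small. Together with Eq.~\eqref{eq:X}, this yields
\[ \|\Psi\|_{L^\infty(J)L^2}+X+Y\lesssim X_0, \]
uniformly in $h$ and $\tau_1$.

Now $\tilde S(-\tau)\Psi(\tau)=D_h[S_0(-\tau)\psi(\tau)]$. This function is bounded in $L^2$ by $CX_0$. It converges in $L^2$ as $\tau\to\infty$, by Eq.~\eqref{eq:str} and because $G_1\in L^2L^{r'}$ and $G_2\in L^{q_0'}L^{r'}$. Furthermore,
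\[ |h|^{-s_c}B(h)=\sum_{n\geq0}\min\big\{(|h|e^{bn})^{-s_c},(|h|e^{bn})^{1-s_c}\big\}H_n. \]
As $0<s_c<1$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:H} give
\[ \int_{\R^d}X_0^2\,|h|^{-d-2s_c}\d h\lesssim\|\psi_0\|_{\Hc}^2+\sum_{n\geq0}H_n^2\lesssim\|v\|_{\Hc}^2. \]
By Eq.~\eqref{eq:gag} and dominated convergence, $S_0(-\tau)\psi(\tau)$ is bounded in $\Hc$ by $C\|v\|_{\Hc}$ and converges there. Since $S_0$ is isometric on $\Hc$, this gives the bound on $\psi$. Finally, if $\tilde u$ denotes $\psi$ in the original variables, then $S_0(-\tau)\psi(\tau)=\Sigma_\alpha e^{-it\Delta}\tilde u(t)$. Hence $\tilde u(t)$ converges in $\Hc$ as $t\to T-$. \qed

\section{Drift of the phase}
\label{sec:drift}

\subsection{An incoming wave}
Let $\varphi$ be a radial Schwartz function such that $\hat\varphi\geq0$ is supported in a thin annulus around the unit sphere and is positive on the sphere. By Lemma \ref{lem:free}, $\|S_0(s)\varphi\|_r\lesssim e^{-\kappa|s|}$ for all $s\in\R$. Thus
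\[ E:=\int_\R S_0(s)\varphi\d s \]
is a radial function in $L^r$. It is invariant under $S_0$, so $L_0E=0$. For $\xi\neq0$,
\[ \hat E(\xi)=\int_\R e^{(b(d-a)-i)s}\exp\Big(-i\frac{e^{2bs}-1}{2b}|\xi|^2\Big)\hat\varphi(e^{bs}\xi)\d s. \]
If the annulus is thin enough, the real part of $\hat E$ is positive on the unit sphere. Hence $E\neq0$.

\begin{lemma}
\label{lem:nondeg}
The numbers $\ell_0(E)$ and $\ell_0(iE)$ are not both zero.
\end{lemma}

\begin{proof}
Suppose that both vanish. By Lemma \ref{lem:poles}, $(I-A(z))^{-1}E$ and $(I-A(z))^{-1}(iE)$ are then regular at $z=0$. Letting $z\to0$ along the real axis, we obtain radial scalar functions $\phi^{(1)},\phi^{(2)}\in L^r$ with
\[ (I-A(0))\phi^{(1)}=E,\qquad (I-A(0))\phi^{(2)}=iE. \]
We apply $L_0$ and use $L_0A(0)=-V$. This shows that $\phi^{(1)}$ and $\phi^{(2)}$ solve $L\phi=0$ in the sense of distributions, and by elliptic regularity they are smooth.

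A smooth radial solution of $L\phi=0$ is determined by its value $\phi(0)\in\C$. These solutions therefore form a real vector space of dimension at most two. On the other hand, $\phi^{(1)}$, $\phi^{(2)}$, and $\phi_0\neq0$ are linearly independent over $\R$, because $I-A(0)$ maps them to $E$, $iE$, and $0$. This is a contradiction.
\end{proof}

After multiplying $\varphi$ by a complex constant, we may thus assume
\begin{equation}
\label{eq:cos}
\ell_0(e^{i\gamma}E)=\cos\gamma,\qquad \gamma\in\R.
\end{equation}

\subsection{Phase locking}
For $N\in\N$, let $\mc U_N$ be the set of all $u_0\in\mc U$ such that $\theta(\tau_2)-\theta(\tau_1)>2\pi$ for some $\tau_2>\tau_1\geq N$.

\begin{proposition}
\label{prop:dense}
The set $\mc U_N$ is open and dense in $\mc U$.
\end{proposition}

\begin{proof}
Openness follows from the continuity noted at the end of Section \ref{sec:proof}. To prove density, fix $u_0=Q+v\in\mc U$ and let $\omega>0$ be small. The functions
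\[ f^0_\alpha:=S_0(\cdot)(\Sigma_\alpha u_0-Q),\qquad |\alpha|\leq\alpha_*, \]
form a compact subset of $L^qL^r$. Hence there is a $\tau_*\geq N$ such that $\|f^0_\alpha\|_{q,\rho_n}\leq\omega^2$ for all these $\alpha$ and all $n\geq\tau_*$. We set
\[ v^\sharp:=2\omega\int_{\tau_*}^{\tau_*+50/\omega}e^{i\omega s}S_0(-s)\varphi\d s. \]
The functions $S_0(-s)\varphi$ have constant $\Hc$ norm and Fourier support in $\{|\xi|\simeq e^{bs}\}$. By orthogonality, $\|v^\sharp\|_{\Hc}^2\lesssim\omega$. Moreover,
\[ S_0(\tau)v^\sharp=2\omega e^{i\omega\tau}\int_{\tau-\tau_*-50/\omega}^{\tau-\tau_*}e^{-i\omega s}S_0(s)\varphi\d s. \]
Thus $\|S_0(\tau)v^\sharp\|_r\lesssim\omega$ for all $\tau$, and
\begin{equation}
\label{eq:force}
\|S_0(\tau)v^\sharp-2\omega e^{i\omega\tau}E\|_r\lesssim\omega^2,\qquad \tau\in J:=[\tau_*+\tfrac{10}\omega,\tau_*+\tfrac{40}\omega].
\end{equation}

The wave has to be aimed at the blowup point of the perturbed solution. We therefore apply Lemma \ref{lem:brouwer} to the continuous family $v_\alpha:=v+\Sigma_\alpha^{-1}v^\sharp$, which satisfies $\|v_\alpha\|_{\mc W}<\delta_0$ for small $\omega$. Let $\alpha$ be a zero. Then $\tilde u_0:=Q+v_\alpha$ belongs to $\mc U$, and $\|\tilde u_0-u_0\|_{\Hc}\lesssim\omega^{1/2}$. By the uniqueness of the zero of $c(\cdot,v_\alpha)$, the phase $\theta$ of $\tilde u_0$ is the one obtained from Proposition \ref{prop:fix} with
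\[ f=f_\alpha^0+S_0(\cdot)v^\sharp. \]
This function satisfies $\|f\|_{q,1}\lesssim\delta_0$, and $\|f\|_{q,\rho_n}\lesssim\omega$ for $n\geq\tau_*$.

Let $I_n\subset J$. Eq.~\eqref{eq:apriori} gives
\[ \|\theta'\|_{L^q(I_n)}\lesssim\omega,\qquad \|\mc N(\Phi)\|_{L^q(I_n)L^r}\lesssim\delta_0^\nu\omega. \]
We put $\beta(\tau):=\theta(\tau)-\omega\tau$ and integrate $\theta'=\ell_0(e^{-i\theta}f+\mc N(\Phi))$ over $I_n$. By Eqs.~\eqref{eq:cos} and \eqref{eq:force},
\[ \beta(n+1)-\beta(n)=\omega\big[2\cos\beta(n)-1+O(\omega+\delta_0^\nu)\big], \]
where the implicit constant depends only on $Q$ and $\varphi$. For small $\delta_0$ and $\omega$, these increments are less than $1$ in absolute value, and they are positive whenever $\beta(n)$ is within $\frac12$ of $2\pi\Z$. Hence the sequence $\beta(n)$ cannot cross an interval $[2\pi k-\frac12,2\pi k+\frac12]$ downwards. If $n_1$ and $n_2$ are the first and last integers in $J$, we infer $\beta(n_2)\geq\beta(n_1)-2\pi-1$. Consequently,
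\[ \theta(n_2)-\theta(n_1)\geq30-2\omega-2\pi-1>2\pi. \]
Thus $\tilde u_0\in\mc U_N$, and letting $\omega\to0$ proves the density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phase}}
Since $\ve\in L^qL^r$ and $\theta'\in L^q$, we have
\[ \|w(\tau+\cdot)-e^{i\theta(\tau)}Q\|_{L^q(0,1)L^r}\to0\qquad\text{as }\tau\to\infty. \]
The limit profiles are therefore exactly the functions $e^{i\gamma}Q$ for which $e^{i\gamma}$ is a limit point of $e^{i\theta(\tau)}$. By Proposition \ref{prop:dense} and Baire's theorem, $\bigcap_N\mc U_N$ is a dense $G_\delta$ subset of $\mc U$. For data in this set, $e^{i\theta(\tau)}$ takes every value on the unit circle at arbitrarily late times. This proves the first assertion. If $u_0-Q\in\dot B^{s_c}_{2,1}$, then $\theta'\in L^1$ by Lemma \ref{lem:sum}, which proves the second. \qed

\end{document}
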